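\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ric}{\mathfrak{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Ricci Curvature for Contact Manifolds with Torsion]
{Ricci Curvature Bounds for Contact Subriemannian Manifolds with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Comparison theorems for contact subriemannian manifolds usually assume that the torsion vanishes, or else involve its derivatives. We prove, in every dimension, that a lower Ricci bound and a bound on the size of the torsion imply volume doubling and the Poincar\'e and Harnack inequalities with uniform constants. We also prove two Bonnet--Myers theorems without derivatives of the torsion. Their curvature thresholds are optimal in dimension three.
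\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, a lower bound on the Ricci curvature controls the volume of balls, the solutions of the heat equation and, if it is positive, the diameter. Optimal transportation suggested a way to carry this theory over to subriemannian manifolds, through the measure contraction property. That property was proved for the Heisenberg group in \cite{Ju}, for three dimensional Sasakian manifolds by Agrachev and Lee \cite{AL}, and for Sasakian manifolds of higher dimension in \cite{LLZ}. A parallel theory based on the heat equation was developed in \cite{BG,BBG,BBGM}. It too requires a symmetry, which in the contact case means that the Reeb flow is isometric.

A general contact subriemannian manifold has no such symmetry. The defect is measured by the torsion $\tau$, and derivatives of $\tau$ enter both approaches. In dimension three, \cite{AL} attaches two curvatures to a geodesic: the generalized Ricci curvature $\ric=R^{11}$, and an invariant $R^{22}$ containing second derivatives of $\tau$. The estimates given there for non-Sasakian manifolds depend on both. This leaves a basic question. Does the Ricci curvature control the geometry when there is no symmetry, or is $R^{22}$ indispensable?

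We show that $R^{22}$ is not needed for the main geometric and analytic conclusions. Let $\kappa$ be the Tanaka--Webster curvature and $\chi$ the norm of $\tau$. Both are read off from $\ric$, whose horizontal eigenvalues are $\kappa\pm3\chi$. In dimension three our results are the following.

\begin{thm}\label{three}(Comparison without Symmetry)
There are universal constants $c,C>0$ with the following property. Let $M$ be a complete three dimensional contact subriemannian manifold with Popp measure $\eta$, and let $K>0$.
\begin{enumerate}
\item If $\kappa\geq-K$ and $\chi\leq K$, then $\eta(B_x(2r))\leq C\eta(B_x(r))$ for all $x$ and all $r\leq c/\sqrt K$.
\item If $\inf\kappa>2\sup\chi$, then $M$ is compact and $\pi_1(M)$ is finite.
\item If $M$ is compact and CR embeddable, and $\kappa-2\chi\geq K$ at every point, then its diameter is at most $4\pi\sqrt{2/K}$. This curvature condition holds whenever $\ric\geq 2KH$, where $H$ is the subriemannian Hamiltonian.
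\end{enumerate}
The coefficient $2$ in front of $\chi$ cannot be decreased in (2) or in (3).
\end{thm}

Each part has a version in all dimensions (Theorems \ref{main}, \ref{myers} and \ref{crmyers}). Together with (1) we obtain:
\begin{itemize}
\item the Poincar\'e inequality on balls,
\item the parabolic and elliptic Harnack inequalities,
\item Gromov--Hausdorff precompactness,
\item a Margulis type theorem for the fundamental group.
\end{itemize}
The hypotheses of (1) do not imply a measure contraction property with uniform parameters (Proposition \ref{nomcp}), so a different method is needed. We follow the Fisher information of the heat kernel, in the horizontal and in the Reeb directions. The derivative of the torsion enters its evolution only as a divergence, and can be integrated away. An argument which no longer involves curvature then turns two heat kernel estimates into doubling and the Poincar\'e inequality.

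Section \ref{contact} introduces the curvature and the torsion. Section \ref{heat} states the heat kernel estimates. The main theorems are in Section \ref{results}, and the examples which delimit them are in Section \ref{sharp}. The remaining sections contain the proofs.

\smallskip

Let us compare with earlier work on non-Sasakian manifolds. Bonnet--Myers theorems whose hypotheses involve derivatives of the torsion appear in \cite{Ru,Hu,BW,ABR}. The paper \cite{BW} also has gradient and volume estimates under such hypotheses. In dimension at least five, \cite{ABR} contains a Bonnet--Myers theorem free of these derivatives, for a different trace of the curvature: the Ricci curvature minus the holomorphic sectional curvature. Every compact contact manifold satisfies some measure contraction property \cite{BMR}, with parameters depending on the structure. For more general distributions the property can fail altogether \cite{BR,RZ}.

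Several of our tools are borrowed. Fisher information with an extra direction and time dependent weights is used in hypocoercivity \cite{Vi}, and the pairing of horizontal and vertical gradients is the basis of \cite{BG}. Bounding displacement by Fisher information comes from \cite{OV}. For diameter bounds and logarithmic Sobolev inequalities obtained from entropy dissipation, see \cite{BGL}. The last step in our proof of the Poincar\'e inequality is due to Kusuoka and Stroock \cite{KS}.

\bigskip

\begin{center}
\begin{tabular}{|l|r|}
\hline
\multicolumn{2}{|c|}{Notation}\\ \hline
$\xi$, $\theta$, $T$ & contact distribution, contact form, Reeb field\\ \hline
$d$, $B_x(r)$, $\eta$ & distance, open ball, Popp measure\\ \hline
$\nabla f$, $\Delta f$ & horizontal gradient, sub-Laplacian\\ \hline
$Sf$, $S_0f$ & symmetrized horizontal Hessian, its trace free part\\ \hline
$\Ric$, $\tau$ & horizontal Ricci curvature, torsion\\ \hline
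$P_t$, $p_t(x,y)$ & heat semigroup, heat kernel\\ \hline
$I$, $Z$ & horizontal and vertical Fisher information\\ \hline
\end{tabular}
\end{center}

\section{Contact Subriemannian Manifolds and Their Curvature}\label{contact}

Let $M$ be a connected manifold of dimension $2n+1$ with a contact form $\theta$, Reeb field $T$, and a metric on $\xi=\ker\theta$. Define $J:\xi\to\xi$ by $d\theta(X,Y)=\ip{JX}{Y}$. In this paper, a \textit{contact subriemannian manifold} is such a structure with $J^2=-1$. For $n=1$ this is only a normalization of $\theta$. We do not assume that $J$ is integrable unless we say so. The distance $d$ is always assumed complete. Integrals and divergences refer to the Popp measure $\eta$, a constant multiple of $\theta\wedge(d\theta)^n$.

There is a unique connection $\nabla$ which preserves $\xi$, its metric and $T$, and whose torsion satisfies
\[
\mathrm{Tor}(X,Y)=\ip{JX}{Y}T,\qquad \mathrm{Tor}(T,X)=\tau X\qquad(X,Y\in\xi)
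\]
with $\tau:\xi\to\xi$ symmetric. If $J$ is integrable, it is the Tanaka--Webster connection. The tensor $\tau$ is half the Lie derivative of the metric along $T$. For an orthonormal frame $e_i$ of $\xi$, put
\[
\Ric(X,X)=\sum_i\ip{R(e_i,X)X}{e_i}.
\]
Our basic hypothesis is that, for some $K>0$,
\begin{equation}\label{HK}
\Ric(X,X)\geq-K|X|^2,\qquad|\tau X|\leq K|X|\qquad(X\in\xi).
\end{equation}
If the metric and $\theta$ are both divided by $r^2$, then distances are divided by $r$, the operators $\Delta$ and $T$ are multiplied by $r^2$, and $K$ becomes $Kr^2$.

For $n=1$ we have $\Ric(X,X)=\kappa|X|^2$, and $\tau$ has eigenvalues $\pm\chi$. If a covector $\alpha$ restricts to $\ip{X}{\cdot}$ on $\xi$, then $2H(\alpha)=|X|^2$, and the formula of \cite{AL} reads
\[
\ric(\alpha)=\alpha(T)^2+\kappa|X|^2+3\ip{\tau X}{JX}.
\]
Thus $\ric\geq2KH$ if and only if $\kappa-3\chi\geq K$.

The following identities are standard. We derive them in Section \ref{proofbochner}, since their signs determine the optimal constant.

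\begin{lem}\label{bochner}
Let $\Gamma_2(f)=\frac12\Delta|\nabla f|^2-\ip{\nabla f}{\nabla\Delta f}$. The horizontal Hessian satisfies $|\nabla^2f|^2=|Sf|^2+\frac n2(Tf)^2$, and
\begin{gather}
\dv(J\nabla f)=nTf,\label{divJ}\\
\Delta Tf-T\Delta f=2\dv(\tau\nabla f),\label{comm}\\
\Gamma_2(f)=|\nabla^2f|^2+\Ric(\nabla f,\nabla f)-\ip{\tau\nabla f}{J\nabla f}+2\ip{J\nabla f}{\nabla Tf}.\label{gamma}
\end{gather}
\end{lem}

Suppose that $J$ is integrable, which is automatic for $n=1$. The vector field $\nabla\Delta w+nJ\nabla Tw+2n\tau J\nabla w$ vanishes when $w$ is the real part of a CR function. Its divergence is the CR Paneitz operator, up to a positive factor. The associated quadratic form is
\begin{equation}\label{paneitz}
\mathcal P(w)=\int(\Delta w)^2-n^2(Tw)^2-2n\ip{\tau\nabla w}{J\nabla w},\qquad w\in C_c^\infty(M).
\end{equation}
The next result is used only for Theorem \ref{crmyers}.

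\begin{thm}\cite{GL,Le,Ta}\label{positive}
Let $J$ be integrable. If $n\geq2$, then $\mathcal P(w)=\frac{2n}{n-1}\int|Bw|^2\geq0$, where $Bw$ is the $J$-invariant part of $S_0w$. If $n=1$ and $M$ is compact and CR embeddable in some $\mathbb C^N$, then also $\mathcal P\geq0$.
\end{thm}

The first assertion is the integral of a local divergence identity, so it does not require compactness. The second is Takeuchi's theorem.

\section{The Heat Flow and the Fisher Information}\label{heat}

By completeness, there are functions $\zeta_j\in C_c^\infty(M)$ with values in $[0,1]$, eventually equal to $1$ on each compact set, such that $\|\nabla\zeta_j\|_\infty\to0$. Hence $\int\dv W=0$ whenever $W$ is horizontal and both $|W|$ and $\dv W$ are integrable. Moreover, $\Delta$ is essentially self-adjoint on $C_c^\infty(M)$, and $P_t=e^{t\Delta}$ has a smooth, positive, symmetric kernel $p_t(x,y)$ of mass at most one (see \cite{St}).

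For a positive function $p$, set
\[
I(p)=\int\frac{|\nabla p|^2}{p},\qquad Z(p)=\int\frac{(Tp)^2}{p}.
\]
We write $I_x(t)=I(p_t(x,\cdot))$.

\begin{thm}\label{kernel}(Heat Kernel Estimates)
There is a constant $A=A(n)\geq1$ such that (\ref{HK}) implies, for $0<t\leq1/K$ and all $x,y$,
\begin{gather}
I_x(t)\leq \frac At,\label{F}\\
\int|p_t(x,\cdot)-p_t(y,\cdot)|\leq\frac{A\,d(x,y)}{\sqrt t}.\label{G}
\end{gather}
\end{thm}

The Fisher information is related to the distance as follows.

\begin{lem}\label{transport}
If $\psi$ is $1$-Lipschitz and compactly supported, then
\begin{equation}\label{move}
|P_t\psi(x)-\psi(x)|\leq\int_0^t\sqrt{I_x(s)}\,ds.
\end{equation}
If $\int_0^\infty\sqrt{I_x(s)}\,ds\leq\ell$ for all $x$, then the diameter of $M$ is at most $2\ell$.
\end{lem}

See Sections \ref{proofbochner} and \ref{proofkernel} for the proofs.

\section{The Main Results and Their Consequences}\label{results}

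Throughout this section, $M$ is a complete contact subriemannian manifold of dimension $2n+1$. The proofs are in Sections \ref{proofmain} and \ref{proofmyers}.

\begin{thm}\label{main}(Volume Doubling and Poincar\'e Inequality)
There are constants $c,C>0$, depending only on $n$, such that (\ref{HK}) implies the following. For all $x$, all $r\leq c/\sqrt K$ and all smooth $f$,
\[
\eta(B_x(2r))\leq C\eta(B_x(r)),\qquad
\int_{B_x(r)}|f-\bar f|^2\leq Cr^2\int_{B_x(r)}|\nabla f|^2,
\]
where $\bar f$ is the mean of $f$ on $B_x(r)$.
\end{thm}

\begin{cor}\label{harnack}(Harnack Inequality)
Assume (\ref{HK}) and $r\leq c(n)/\sqrt K$. Every non-negative solution of $\partial_tu=\Delta u$ on $B_x(2r)\times(0,4r^2)$ satisfies
\[
\sup_{B_x(r)\times(r^2,2r^2)}u\leq C(n)\inf_{B_x(r)\times(3r^2,4r^2)}u.
\]
In particular, this applies to non-negative harmonic functions.
\end{cor}

\begin{cor}\label{gromov}(Precompactness and Fundamental Group)
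For fixed $n$ and $K$, the pointed manifolds satisfying (\ref{HK}) form a precompact class in the pointed Gromov--Hausdorff topology. There is $\epsilon(n)>0$ such that, if in addition $K\operatorname{diam}(M)^2\leq\epsilon(n)$, then $\pi_1(M)$ is virtually nilpotent.
\end{cor}

We turn to positive curvature.

\begin{thm}\label{myers}(Bonnet--Myers Theorem)
Assume that $\Ric(X,X)\geq k|X|^2$ and $|\tau X|\leq b|X|$ on $\xi$, where $k>2b\geq0$. Then $M$ is compact, $\pi_1(M)$ is finite, and
\[
\operatorname{diam}(M)\leq\frac{400\sqrt{nk}}{k-2b}.
\]
\end{thm}

For CR manifolds the bound on the torsion can be dropped, and a single pointwise lower bound is enough.

\begin{thm}\label{crmyers}(CR Bonnet--Myers Theorem)
Assume that $J$ is integrable, and that either $n\geq2$, or $n=1$ and $M$ is compact and CR embeddable. Suppose that, for some $K>0$,
\begin{equation}\label{lich}
\Ric(X,X)+2\ip{\tau X}{JX}\geq K|X|^2\qquad(X\in\xi).
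\end{equation}
Then $M$ is compact and
\[
\operatorname{diam}(M)\leq2\pi(n+1)\sqrt{\frac{2}{nK}}.
\]
If $n\geq2$, then $\pi_1(M)$ is finite. Moreover, in both cases every smooth positive function $p$ with mean value one satisfies
\begin{equation}\label{lsi}
\int p\log p\leq\frac{n+1}{2nK}\int\frac{|\nabla p|^2}{p}.
\end{equation}
\end{thm}

\begin{rem}
Condition (\ref{lich}) is the hypothesis of the CR Lichnerowicz estimate $\lambda_1\geq nK/(n+1)$ (see \cite{Gr,Ch}), which is the linearization of (\ref{lsi}). That estimate is an equality on the standard sphere, so the constant in (\ref{lsi}) is optimal. On the sphere itself, (\ref{lsi}) is a limiting case of the Sobolev inequalities of \cite{FL}.
\end{rem}

\section{Sharpness and Final Remark}\label{sharp}

The two propositions below are proved in Section \ref{proofsharp}.

\begin{prop}\label{example}
For every $\epsilon>0$ there is a complete contact subriemannian structure on $S^2\times\Real$, invariant under translations of $\Real$, with $\kappa\geq2$ and $\chi\leq1+\epsilon$. Its quotients $S^2\times(\Real/L\mathbb Z)$ are CR embeddable in $\mathbb C^2$, and their diameters tend to infinity with $L$.
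\end{prop}

Theorem \ref{three} is the combination of this proposition with the case $n=1$ of Theorems \ref{main}, \ref{myers} and \ref{crmyers}.

\begin{prop}\label{nomcp}
Given $\epsilon>0$, $K\in\Real$ and $N>1$, there is a complete contact subriemannian structure on $\Real^3$ with $|\kappa|,\chi\leq\epsilon$ for which $(\Real^3,d,\eta)$ does not satisfy $MCP(K,N)$.
\end{prop}

\begin{rem}
Some control of the torsion is necessary in Theorem \ref{main}. The group $SL(2,\Real)$ has exponential growth and carries left invariant structures with $\kappa=0$ and $\chi>0$ (see \cite{AB}). Their rescalings are not uniformly doubling at unit scale. We have not decided whether the pointwise condition $\kappa-3\chi\geq-K$, with no upper bound on $\chi$, implies uniform doubling. Nor do we know whether embeddability can be removed from Theorem \ref{three}(3).
\end{rem}

\section{Proof of Lemmas \ref{bochner} and \ref{transport}}\label{proofbochner}

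\begin{proof}[Proof of Lemma \ref{bochner}]
Put $V=\nabla f$. For horizontal $X,Y$, the formulas for the torsion give $\dv X=\sum_i\ip{\nabla_{e_i}X}{e_i}$ and
\begin{equation}\label{hess}
\ip{\nabla_XV}{Y}=Sf(X,Y)-\tfrac12\ip{JX}{Y}Tf,\qquad\nabla_TV=\nabla Tf-\tau V.
\end{equation}
The expression for $|\nabla^2f|^2$ follows. Since $i_{JV}d\theta=-df$ on $\xi$,
\[
i_{JV}(\theta\wedge(d\theta)^n)=n\,\theta\wedge df\wedge(d\theta)^{n-1}.
\]
The exterior derivative of this identity is (\ref{divJ}). As $T$ preserves $\eta$, we have $T\dv V=\dv[T,V]$. Here $[T,V]=\nabla_TV-\tau V=\nabla Tf-2\tau V$, which proves (\ref{comm}).

By (\ref{hess}), $\frac12\nabla|V|^2=\nabla_VV+(Tf)JV$. The Ricci identity for a connection with torsion gives
\[
\dv(\nabla_VV)=V(\Delta f)+\Ric(V,V)+\ip{JV}{\nabla_TV}+|Sf|^2-\tfrac n2(Tf)^2.
\]
By (\ref{divJ}), $\dv((Tf)JV)=\ip{JV}{\nabla Tf}+n(Tf)^2$. Adding these and using (\ref{hess}) yields (\ref{gamma}).
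\end{proof}

\begin{proof}[Proof of Lemma \ref{transport}]
We have $\partial_tP_t\psi(x)=-\int\ip{\nabla\psi}{\nabla p_t(x,\cdot)}$, and the Cauchy--Schwarz inequality gives $\int|\nabla p_t(x,\cdot)|\leq\sqrt{I_x(t)}$. This proves (\ref{move}).

As $t\to\infty$, $P_t\psi$ converges in $L^2$ to an element of the kernel of $\Delta$. This is a constant $a$, possibly zero. Under the second assumption we get $|\psi-a|\leq\ell$, so the oscillation of $\psi$ is at most $2\ell$. The choice $\psi=(d(x,y)-d(x,\cdot))^+$ gives $d(x,y)\leq2\ell$.
\end{proof}

\section{Proof of Theorem \ref{kernel}}\label{proofkernel}

By rescaling, it is enough to prove both estimates at time $1$ when (\ref{HK}) holds with $K=1$. We assume this throughout the section. We begin with a Bernstein type inequality in which the torsion is differentiated only inside a divergence.

\begin{lem}\label{bernstein}
Let $u$ be a smooth solution of the heat equation, and put $V=\nabla u$, $z=Tu$. Let $\zeta$ be a Lipschitz function of space and time with $0\leq\zeta\leq1$, $|\nabla\zeta|\leq1$ and $|\partial_t\zeta|\leq1$. For $0<\nu\leq1/200$, the function $\Phi=\zeta^2|V|^2+\nu\zeta^4z^2$ satisfies, in the weak sense,
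\begin{equation}\label{bern}
(\partial_t-\Delta)\Phi+\tfrac12\zeta^2|\nabla V|^2+\nu\zeta^4|\nabla z|^2\leq\frac{33}{\nu}|V|^2-\dv W.
\end{equation}
Here $W$ is a horizontal field which vanishes where $\zeta=0$, and
\[
|W|\leq(4|\nabla\zeta|+2\sqrt\nu)(|V|^2+\nu z^2).
\]
\end{lem}

\begin{proof}
Lemma \ref{bochner} gives $z^2\leq2|\nabla V|^2$ and
\begin{align*}
(\partial_t-\Delta)|V|^2&\leq-2|\nabla V|^2+4|V|^2+4|V||\nabla z|,\\
(\partial_t-\Delta)z^2&=-2|\nabla z|^2-4z\dv(\tau V).
\end{align*}
We use the product rule in the form
\[
(\partial_t-\Delta)(\omega F)=\omega(\partial_t-\Delta)F+F\partial_t\omega-\ip{\nabla\omega}{\nabla F}-\dv(F\nabla\omega).
\]
Set $W=|V|^2\nabla\zeta^2+\nu z^2\nabla\zeta^4+4\nu\zeta^4z\,\tau V$, which has the stated bound. Writing $y=\zeta^2|\nabla z|$, we find
\begin{align*}
(\partial_t-\Delta)\Phi+\dv W\leq{}&-2\zeta^2|\nabla V|^2+6|V|^2+4|V|y+4\zeta|V||\nabla V|\\
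&+\nu\left(-2y^2+4|V|y+16\zeta|z||V|+4\zeta^2z^2+8\zeta|z|y\right).
\end{align*}
Now insert the inequalities
\begin{align*}
4\zeta|V||\nabla V|&\leq\zeta^2|\nabla V|^2+4|V|^2,&8|V|y&\leq\tfrac\nu2y^2+\tfrac{32}\nu|V|^2,\\
16\zeta|z||V|&\leq8\zeta^2z^2+8|V|^2,&8\zeta|z|y&\leq\tfrac12y^2+32\zeta^2z^2.
\end{align*}
The right hand side is then at most
\[
-\zeta^2|\nabla V|^2-\nu y^2+44\nu\zeta^2z^2+(10+8\nu+32/\nu)|V|^2.
\]
Since $44\nu z^2\leq\frac12|\nabla V|^2$, the lemma follows.
\end{proof}

Fix $\varphi\in C_c^\infty(M)$ with $\varphi\geq0$ and $\int\varphi=1$, and fix $\epsilon>0$. Put
\begin{equation}\label{setup}
u=P_t\varphi,\qquad p=\epsilon+u,\qquad f=\log p,\qquad Y=\nabla Tf.
\end{equation}
We regard $I=I(p)$ and $Z=Z(p)$ as functions of $t\geq0$. A bound for $I$ at time $t$ which is uniform in $\epsilon$ and $\varphi$ also holds for $I_x(t)$. This follows from Fatou's lemma as $\epsilon\to0$ and $\varphi\to\delta_x$.

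\begin{lem}\label{evolution}
The functions $I$ and $Z$ are finite and locally absolutely continuous on $[0,\infty)$. For almost every $t$,
\begin{gather}
I'=-2\int p\left(|Sf|^2+\Ric(\nabla f,\nabla f)-\ip{\tau\nabla f}{J\nabla f}\right)+3nZ,\label{dI}\\
Z'=-2\int p\left(|Y|^2-2\ip{\tau\nabla f}{Y}\right),\label{dZ}\\
nZ=-\int p\ip{J\nabla f}{Y},\qquad I^2\leq2n\int p|Sf|^2.\label{ZI}
\end{gather}
\end{lem}

\begin{proof}
We first check integrability on $M\times[0,t_0]$. The function $u$ is smooth up to $t=0$. Both $u$ and $\Delta u=P_t\Delta\varphi$ are bounded, and $\|\nabla u\|_2\leq\|\nabla\varphi\|_2$. Integrating (\ref{bern}) with $\zeta=\zeta_j$ shows that $\nabla V$, $z$ and $\nabla z$ are square integrable. For $w=\zeta_jz$ or $w=\zeta_j|V|$,
\[
\int w^2|V|^2=-\int u\left(w^2\Delta u+2w\ip{\nabla w}{V}\right)\leq\frac12\int w^2|V|^2+C_\varphi\int(w^2+|\nabla w|^2).
\]
So $z|V|$ and $|V|^2$ are square integrable as well. Since $p$ is bounded above and below, $\nabla^2f$ and $Y$ are square integrable, and the horizontal gradients of $p|\nabla f|^2$ and $p(Tf)^2$ are integrable.

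By (\ref{comm}), $(\partial_t-\Delta)Tp=-2\dv(\tau\nabla p)$. The chain rule therefore gives
\begin{align*}
(\partial_t-\Delta)(p|\nabla f|^2)&=-2p\,\Gamma_2(f),\\
(\partial_t-\Delta)(p(Tf)^2)&=-2p|Y|^2+4p\ip{\tau\nabla f}{Y}-4\dv\big((Tf)\tau\nabla p\big).
\end{align*}
By (\ref{divJ}), we also have $\dv((Tf)J\nabla p)=p\ip{J\nabla f}{Y}+np(Tf)^2$. Multiply these three identities by $\zeta_j$, integrate, and let $j\to\infty$. The terms containing $\nabla\zeta_j$ tend to zero. The Ricci term is bounded below by an integrable function, so the first identity and Fatou's lemma show that it is integrable. With (\ref{gamma}), we obtain (\ref{dI}), (\ref{dZ}) and the equality in (\ref{ZI}). Finally,
\[
I=\int\ip{\nabla u}{\nabla f}=-\int u\Delta f\leq\Big(\int p(\Delta f)^2\Big)^{1/2},
\]
because $u\leq p$ and $\int u\leq1$. It remains to use $(\Delta f)^2\leq2n|Sf|^2$.
\end{proof}

\begin{proof}[Proof of (\ref{F})]
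Let $D=\int p|Y|^2$. Lemma \ref{evolution} implies
\[
I'\leq-\frac{I^2}{n}+4I+3nZ,\qquad Z'\leq-D+4I,\qquad nZ\leq\sqrt{ID}.
\]
In particular, $(3n+3)t^2Z\leq6t^2\sqrt{ID}\leq9tI+t^3D$. For $t\leq1$ we deduce
\[
(t^2I+t^3Z)'\leq19\,tI-\frac{(tI)^2}{n}\leq100n.
\]
Hence $I(1)+Z(1)\leq100n$. For general $K$, rescaling gives
\begin{equation}\label{IZ}
tI+t^2Z\leq100n\qquad(0<t\leq1/K).
\end{equation}
This proves (\ref{F}) for any $A\geq100n$.
\end{proof}

\begin{proof}[Proof of (\ref{G})]
Now let $u=P_t\varphi$, where $\varphi\in C_c^\infty(M)$ and $|\varphi|\leq1$. By duality, it suffices to bound $|\nabla u|$ at time $1$ in terms of $n$. Put
\[
F_r=r^2|\nabla u|^2+\nu r^4(Tu)^2.
\]
Fix $x$ and $R\geq1$. Take $\zeta=t(1-d(x,\cdot)/R)^+$ in (\ref{bern}), multiply by $p_{1-t}(x,\cdot)$, and integrate over $M\times(0,1)$. This gives
\[
F_1(x,1)\leq\frac{33}\nu\int_0^1P_{1-t}(|\nabla u|^2)(x)\,dt+\sup|W|\int_0^1\sqrt{I_x(1-t)}\,dt.
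\]
The first integral is at most $1/2$. Indeed, $1-u^2$ is a non-negative solution of $(\partial_t-\Delta)v=2|\nabla u|^2$, and so it dominates the solution given by Duhamel's formula. The second integral is at most $20\sqrt n$ by (\ref{IZ}). Fix $\nu$ and $R$, depending only on $n$, such that $20\sqrt n(4/R+2\sqrt\nu)\leq1/32$. After rescaling and a shift in time, the same argument gives
\begin{equation}\label{absorb}
F_r(x,t)\leq\frac{17}\nu+\frac1{32}\sup_{B_x(Rr)\times[t-r^2,t]}F_r\qquad(0<r\leq1,\ r^2\leq t).
\end{equation}

Given $o\in M$, let $\rho(x,t)=\min\{\sqrt t,\,1-d(o,x)/R\}$ on the compact set $\overline{B_o(R)}\times[0,1]$. Let $m$ be the maximum of $F_{\rho(x,t)}(x,t)$ on this set. If $m>0$, apply (\ref{absorb}) at a maximum point with $r=\rho/2$. On the cylinder in (\ref{absorb}) we have $\rho\geq r$, and hence $F_r\leq m$. Therefore
\[
m\leq16F_r(x,t)\leq\frac{272}\nu+\frac m2.
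\]
It follows that $|\nabla u|^2(o,1)\leq m\leq544/\nu$.
\end{proof}

\section{Proof of Theorem \ref{main} and its Consequences}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
We use the curvature only through (\ref{F}) and (\ref{G}). Applying (\ref{move}) to $(\rho-d(x,\cdot))^+$ gives
\begin{equation}\label{tail}
\int_{B_x(\rho)}p_s(x,\cdot)\geq1-\frac{2\sqrt{As}}{\rho}\qquad(s\leq1/K).
\end{equation}
In particular, the heat kernel has mass one. Fix $x$ and $r\leq1/(8A\sqrt K)$, and put
\[
t=(8Ar)^2,\qquad s=\frac{r^2}{256A}.
\]
By (\ref{G}),
\begin{equation}\label{overlap}
\int|p_t(y,\cdot)-p_t(y',\cdot)|\leq\frac14\qquad\text{if }d(y,y')\leq2r.
\end{equation}

\textit{Doubling.} Let $v=\eta(B_x(2r))$ and $\Omega=\{p_t(x,\cdot)>4/v\}$. Then $\eta(\Omega)<v/4$. If we had $P_t1_\Omega(x)\geq1/2$, then (\ref{overlap}) would give $P_t1_\Omega\geq1/4$ on $B_x(2r)$. This would force $\eta(\Omega)=\int P_t1_\Omega\geq v/4$. Thus more than half of the mass of $p_t(x,\cdot)$ lies where $p_t(x,\cdot)\leq4/v$.

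We transfer this information back to the time $s$. Fix a smooth function $g_0:\Real\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\Lambda\geq1$, set
\[
\Psi(q)=q\,g_0\left(\frac{\log(vq/4)}{\Lambda}\right).
\]
Then $\Psi'$ is bounded, and $|\Psi''(q)|\leq C_0/(\Lambda q)$ with $C_0$ absolute. Integrating by parts with the cutoffs $\zeta_j$, and using (\ref{F}), we get
\[
\left|\int\Psi(p_t(x,\cdot))-\int\Psi(p_s(x,\cdot))\right|\leq\frac{C_0}{\Lambda}\int_s^tI_x(\sigma)\,d\sigma\leq\frac{C_0A}{\Lambda}\log\frac ts.
\]
The ratio $t/s$ depends only on $n$. So we can choose $\Lambda=\Lambda(n)$ making the right hand side at most $1/8$. Then $\int\Psi(p_s(x,\cdot))\geq3/8$. Hence at least $3/8$ of the mass of $p_s(x,\cdot)$ lies where $p_s(x,\cdot)\leq4e^\Lambda/v$. By (\ref{tail}), at most $1/8$ of the mass lies outside $B_x(r)$. We conclude that
\[
\frac14\leq\frac{4e^\Lambda}{v}\,\eta(B_x(r)).
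\]

\textit{Poincar\'e inequality.} Let $\rho=64\sqrt{At}$, $B=B_x(r)$ and $B'=B_x(r+\rho)$. Suppose that the diffusion generated by $\Delta$, started at $y$, leaves $B_y(\rho)$ before time $t$. Then at time $t$ it is at distance at least $\rho/2$ either from $y$ or from its exit point. By (\ref{tail}) and the strong Markov property, this has probability at most $8\sqrt{At}/\rho=1/8$. So the Dirichlet heat kernel $p^D_t\leq p_t$ of $B'$ has mass at least $7/8$ when started in $B$. Together with (\ref{overlap}), this gives
\[
\int\min\{p_t^D(y,\cdot),p_t^D(y',\cdot)\}\geq\frac12\qquad(y,y'\in B).
\]
Let $e(y)=\int p_t^D(y,w)|f(y)-f(w)|^2\,d\eta(w)$. Integrating
\[
|f(y)-f(y')|^2\leq2|f(y)-f(w)|^2+2|f(y')-f(w)|^2
\]
against the above minimum yields $|f(y)-f(y')|^2\leq4e(y)+4e(y')$. Hence $\int_B|f-\bar f|^2\leq4\int_Be$.

The Neumann semigroup $P_t^N$ of $B'$ is symmetric, preserves constants, and dominates the Dirichlet semigroup. By the spectral theorem,
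\[
\int_{B'}e\leq2\int_{B'}f\,(f-P_t^Nf)\leq2t\int_{B'}|\nabla f|^2.
\]
Thus $\int_B|f-\bar f|^2\leq8t\int_{B'}|\nabla f|^2$, where $t/r^2$ and $\rho/r$ depend only on $n$. In a length space with the doubling property, Jerison's covering argument \cite{Je} replaces $B'$ by $B$, with constants depending only on those already obtained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{harnack}]
For a symmetric subelliptic operator, doubling and the Poincar\'e inequality on balls up to a given radius imply the parabolic Harnack inequality up to a comparable radius \cite{Sa}. Its constant depends only on the doubling and Poincar\'e constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gromov}]
Since $M$ is a length space, Theorem \ref{main} bounds the number of $\delta$-balls needed to cover an $R$-ball in terms of $n,K,\delta,R$. This is Gromov's criterion for precompactness.

The universal cover also satisfies (\ref{HK}). After rescaling so that $c/\sqrt K=10$, each of its balls of radius $4$ is covered by $N(n)$ balls of radius $1$. The generalized Margulis lemma of \cite{BGT} gives $\delta>0$, depending only on $N(n)$, with the following property: in any group acting discretely by isometries, the elements moving a given point by at most $\delta$ generate a virtually nilpotent subgroup. The group $\pi_1(M)$ is generated by elements moving that point by at most $2\operatorname{diam}(M)$, and the result follows.
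\end{proof}

\section{Proof of Theorems \ref{myers} and \ref{crmyers}}\label{proofmyers}

We use the notation (\ref{setup}) in both proofs.

\begin{proof}[Proof of Theorem \ref{myers}]
Replacing $b$ by $\max\{b,k/4\}$ decreases $k-2b$ by a factor of at most two. So we assume $b\geq k/4$ and prove the bound with $200$ in place of $400$. Hypothesis (\ref{HK}) holds with $K=k$, so Lemma \ref{evolution} applies after rescaling. Set
\[
\delta=\frac{k-2b}{4b}\leq\frac12,\qquad\beta=\frac34+\frac\delta2\leq1,\qquad\nu=\frac\beta b,\qquad E=I+\nu Z.
\]
By (\ref{ZI}), $-\frac{3n}2Z=\delta nZ+2\beta\int p\ip{J\nabla f}{Y}$. Write $X=\nabla f$. Then (\ref{dI}) and (\ref{dZ}) give
\[
-\tfrac12E'\geq\delta nZ+\int p\left(k|X|^2-\ip{\tau X}{JX}+\nu|Y|^2-2\ip{\nu\tau X-\beta JX}{Y}\right).
\]
Minimizing over $Y$, we see that the expression in parentheses is at least
\[
k|X|^2+(2\beta-1)\ip{\tau X}{JX}-\nu|\tau X|^2-\frac{\beta^2}{\nu}|X|^2\geq\big(k-(4\beta-1)b\big)|X|^2.
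\]
Here $k-(4\beta-1)b=(k-2b)/2$, while $\delta n/\nu\geq(k-2b)/4$. Therefore $E'\leq-\frac12(k-2b)E$. Since $\nu\leq4/k$, estimate (\ref{IZ}) gives $E(1/k)\leq400nk$. Consequently,
\[
\int_0^\infty\sqrt{I_x(t)}\,dt\leq20\sqrt{\frac nk}+\frac{80\sqrt{nk}}{k-2b}\leq\frac{100\sqrt{nk}}{k-2b}.
\]
Lemma \ref{transport} bounds the diameter, so $M$ is compact. The same applies to the universal cover, and hence $\pi_1(M)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crmyers}]
For $w\in C_c^\infty(M)$, integrating (\ref{gamma}) and using (\ref{divJ}) gives
\[
\Big(1-\frac1{2n}\Big)\int(\Delta w)^2=\int|S_0w|^2-\frac{3n}2(Tw)^2+\Ric(\nabla w,\nabla w)-\ip{\tau\nabla w}{J\nabla w}.
\]
We eliminate $(Tw)^2$ by means of (\ref{paneitz}). By Theorem \ref{positive} and (\ref{lich}),
\begin{equation}\label{cordes}
\Big(1+\frac1n\Big)\|\Delta w\|_2^2\geq\|S_0w\|_2^2+K\|\nabla w\|_2^2.
\end{equation}
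By essential self-adjointness, this extends to all smooth $w$ with $w,\Delta w\in L^2$.

In particular, $\|Su\|_2$ is bounded uniformly in time. Integrating the divergence of $\zeta_j^4u|\nabla u|^2\nabla u$, and using the Cauchy--Schwarz inequality, gives
\[
\|\nabla u\|_4^4\leq C(n)\|u\|_\infty^2\left(\|Su\|_2^2+\|\nabla u\|_2^2\right).
\]
Let $U=\sqrt p$ and $q=|\nabla U|^2/U$, so that $\partial_tU=\Delta U+q$. The last estimate shows that $U-\sqrt\epsilon$, $\Delta U$ and $q$ are bounded in $L^2$, uniformly in time. Hence (\ref{cordes}) applies to $U-\sqrt\epsilon$, and $I=4\|\nabla U\|_2^2$ is absolutely continuous with
\[
I'=-8\int\left((\Delta U)^2+q\Delta U\right).
\]
The field $q\nabla U$ and its divergence are integrable, and
\[
\dv(q\nabla U)=\Big(1+\frac1n\Big)q\Delta U+\frac{2S_0U(\nabla U,\nabla U)}{U}-q^2.
\]
The trace free part of $\nabla U\otimes\nabla U/U$ has squared norm $(1-\frac1{2n})q^2$. Therefore
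\[
\Big(1+\frac1n\Big)\int q\Delta U\geq\frac1{2n}\|q\|_2^2-\|S_0U\|_2^2.
\]
When we add this to (\ref{cordes}), the Hessian terms cancel. With $\lambda=2nK/(n+1)$, the result is
\begin{equation}\label{decay}
I'\leq-\lambda I-\frac4{n+1}\|q\|_2^2.
\end{equation}

First we deduce that $\eta(M)<\infty$. Letting $\epsilon\to0$ gives $I(u)\leq C_\varphi e^{-\lambda t}$. So $|\int\zeta_j(u-\varphi)|\leq C'_\varphi\|\nabla\zeta_j\|_\infty$ for all $t$. For large $j$, it follows that $\int\zeta_ju\geq1/2$ for all $t$. The $L^2$ limit of $u$ as $t\to\infty$ is thus a non-zero constant, and the volume is finite.

Now $I/4=\int qU\leq\|q\|_2(1+\epsilon\eta(M))^{1/2}$. Insert this in (\ref{decay}), solve the differential inequality, and let $\epsilon\to0$ and $\varphi\to\delta_x$. We obtain
\[
I_x(t)\leq\frac{8nK}{e^{\lambda t}-1},\qquad\int_0^\infty\sqrt{I_x(t)}\,dt\leq\frac{\pi\sqrt{8nK}}{\lambda}=\pi(n+1)\sqrt{\frac2{nK}}.
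\]
Lemma \ref{transport} gives the diameter bound and compactness. For $n\geq2$ the hypotheses pass to the universal cover, so $\pi_1(M)$ is finite. Finally, let $p$ be as in (\ref{lsi}). Since $M$ is compact, $P_tp\to1$ uniformly, and
\[
\int p\log p=\int_0^\infty I(P_tp)\,dt\leq\frac{I(p)}\lambda.\qedhere
\]
\end{proof}

\section{Proof of Propositions \ref{example} and \ref{nomcp}}\label{proofsharp}

\begin{proof}[Proof of Proposition \ref{example}]
Let $m\in[-1,1]$ and $\phi$ be the height and the longitude on $S^2$, and let $s$ be the coordinate on $\Real$. Choose a non-zero even function $\psi\in C_c^\infty(-1,1)$ with $0\leq\psi\leq1$. Let $\Theta$ solve
\[
-\Theta''=4-2\psi,\qquad\Theta(\pm1)=0.
\]
Let $\lambda$ and $h>0$ be the first eigenvalue and eigenfunction of
\[
-h''=\lambda\frac{2\psi}{\Theta}h,\qquad h(\pm1)=0.
\]
Multiplying by $\Theta$ and integrating gives $\lambda\int2\psi h=\int(4-2\psi)h$, so $\lambda\geq1$. The test function $\Theta$ gives $\lambda\leq\int(4-2\psi)\Theta\big/\int2\psi\Theta$. So $\lambda\leq1+\epsilon$ if $\psi=1$ outside small enough neighborhoods of $\pm1$.

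Both $h$ and $\Theta$ are even, and we normalize $h$ so that $h'\Theta'=2$ at $\pm1$. Let $g$ be a second solution of the equation for $h$, with $h'g-hg'=1$. Define
\[
\theta=h\,d\phi+g\,ds,\qquad\alpha_1=\frac{dm}{\sqrt\Theta},\qquad\alpha_2=\sqrt\Theta\,(h'\,d\phi+g'\,ds).
\]
Then $\theta$ is a smooth contact form and $d\theta=\alpha_1\wedge\alpha_2$. Give $\xi$ the metric $\alpha_1^2+\alpha_2^2$. Near the poles $g\neq0$, so $\xi$ projects isomorphically to $TS^2$, and the metric becomes $dm^2/\Theta+\Theta\,d\phi^2/g^2$. This is smooth, because $\Theta'/g=\Theta'h'=2$ at the poles. The structure is complete, since it has compact quotients.

With $q=2\lambda\psi$, we compute
\[
d\alpha_1=0,\qquad d\alpha_2=\frac{\Theta'}{2\sqrt\Theta}\,\alpha_1\wedge\alpha_2+q\,\theta\wedge\alpha_1.
\]
The dual frame $v_1=\sqrt\Theta\,\partial_m$, $v_2=(g\partial_\phi-h\partial_s)/\sqrt\Theta$ therefore satisfies
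\[
[v_1,v_2]=av_2-T,\qquad[T,v_1]=-qv_2,\qquad[T,v_2]=0,
\]
where $a=-\Theta'/(2\sqrt\Theta)$. Hence $\chi=q/2\leq\lambda$. The formula for $\kappa$ in \cite{AL} gives
\[
\kappa=v_1a-a^2+\frac q2=-\frac{\Theta''}2+\frac q2=2+(\lambda-1)\psi\geq2.
\]

Finally, let $F_1,F_2$ be positive solutions of
\[
\frac{F_1'}{F_1}=\frac g\Theta,\qquad\frac{F_2'}{F_2}=-\frac{2\pi h}{L\Theta}.
\]
The functions $F_1(m)e^{i\phi}$ and $F_2(m)e^{2\pi is/L}$ are annihilated by $v_1+iv_2$. By our normalization, $F_1/\sqrt{1-m^2}$ is smooth and positive on $[-1,1]$. The function $F_2$ is smooth and positive there, with $F_2'<0$. So these two CR functions embed $S^2\times(\Real/L\mathbb Z)$ in $\mathbb C^2$. The form $ds$ is bounded on unit horizontal vectors, so the diameter of the quotient tends to infinity with $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nomcp}]
Start with the Heisenberg structure for which $X=\partial_x+y\partial_z$ and $Y=\partial_y$ are orthonormal. Fix $F\in C_c^\infty(\Real^2)$ with $F\geq0$ and $F(y,z)=z^2$ near the origin. For $\delta,r\in(0,1)$, multiply the metric and the contact form by $e^{2\psi}$, where
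\[
\psi=\delta r^2F(y/r,z/r^2).
\]
The first and second horizontal derivatives of $\psi$ are $O(\delta)$, uniformly in $r$. The conformal transformation laws for $\kappa$ and $\tau$ involve only $\psi$ and these derivatives \cite{Le}. So we can fix $\delta$ such that $|\kappa|,\chi\leq\epsilon$ for all $r$.

Since $\psi\geq0$, with equality on the $x$-axis, the new structure is complete and this axis is a minimizing line. The point $P=(1,0,0)$ is an interior point of a minimizer from the origin, and contact structures have no non-constant abnormal minimizers. Hence $\rho=d(0,\cdot)$ is smooth near $P$, and the minimizers from the origin depend smoothly on their endpoints there (see \cite{ABB}).

For small $s$, the minimizer ending at $(1,s,0)$ is a graph $x\mapsto(x,z_s'(x),z_s(x))$, with $z_s=sw+O(s^2)$. Here $w(0)=w'(0)=w(1)=0$ and $w'(1)=1$. Its length is $\int_0^1e^\psi\sqrt{1+(z_s'')^2}\,dx$. At $P$ the quantities $\psi$, $d\psi$ and $X^2\rho$ vanish, so
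\[
\Delta\rho(P)=Y^2\rho(P)=\int_0^1\left((w'')^2+\Lambda w^2\right)dx,\qquad\Lambda=\frac{2\delta}{r^2}.
\]
The boundary conditions give $\|w'\|_2^2\leq\|w\|_2\|w''\|_2$. Therefore
\[
1=2\int_0^1w'w''\,dx\leq2\|w\|_2^{1/2}\|w''\|_2^{3/2}\leq2\Lambda^{-1/4}\Delta\rho(P).
\]
Thus $\Delta\rho(P)\to\infty$ as $r\to0$. On the other hand, differentiating the inequality $MCP(K,N)$ bounds $\Delta\rho$ above, in terms of $K$ and $N$ alone, at every smooth point with $\rho=1$ (see, for instance, \cite[Section 2]{RZ}). So $MCP(K,N)$ fails for small $r$.
\end{proof}

\end{document}
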